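\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\util}{\mathsf{u}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Pandora's Problem with Submodular Cost:\\ Reservation Values and the Boundary of Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weitzman's solution of Pandora's problem has a simple structure and is easy to compute. Berger, Ezra, Feldman and Fusco asked how far these two properties extend when the inspection cost is a set function. We give a characterization for each.

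A cost function is submodular if and only if, for all value distributions, one inspection order is optimal for every outside option. For such costs the classical formula for the optimal utility holds with suitable reservation values, and the Gittins index theorem extends to bandits with submodular set-up costs.

Our main result identifies the parameter that governs computation. Let $\rho(c)$ be the number of connected contractions of a submodular cost $c$ on $n$ boxes. An optimal strategy can be found in time $\rho(c)$ times a polynomial. Conversely, for every $c$, any approximation needs $\Omega(\rho(c)/n^2)$ cost queries on the costs that have the same connected contractions as $c$. We also show that any approximation is NP-hard for budget-additive costs, which answers an open question of Berger et al., and we prove a complexity dichotomy for all minor-closed classes of matroid rank costs.
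\end{abstract}

\section{Introduction}\label{sec:intro}

In Pandora's problem a searcher faces $n$ boxes with independent random values $V_1,\dots,V_n$. She opens boxes one at a time, pays for each, and keeps the best value she has seen when she stops. Weitzman~\cite{Weitzman} solved the problem by giving each box a \emph{reservation value} $z_i$ and opening the boxes in decreasing order of these numbers. The order does not depend on what she observes or on her outside option. The optimal utility is the expectation of $\max\{0,\max_i\min(V_i,z_i)\}$~\cite{KWW,CDK}. All of this can be computed in polynomial time.

Inspections often share costs, such as travel, equipment or permits. Berger, Ezra, Feldman and Fusco~\cite{BEFF} therefore let the cost be a function $c$ of the set of opened boxes, and asked how much of Weitzman's solution survives. They proved that a fixed order is optimal when $c$ is submodular, and that this can fail for XOS costs. They also proved that submodular costs may require superpolynomially many cost queries, even to decide whether searching is worthwhile. They showed that reservation values computed box by box can fail badly, observed that costs given by a tree remain tractable, and asked about budget-additive costs.

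These results do not say which costs are tractable, and the answer is not easy to guess.

\begin{example}\label{ex:two}
Consider two submodular cost functions.
\begin{enumerate}
\item[(a)] The boxes are sites along a road. Every stretch of the road has its own permit fee, which is paid once if some site on that stretch is inspected. Stretches overlap and the fees are arbitrary.
\item[(b)] Every inspection costs $1$, but a searcher who opens all $n$ boxes gets the last one for free.
\end{enumerate}
We will see that in (a) an optimal strategy can be computed in polynomial time. In (b) it is NP-hard to decide whether any strategy has positive utility.
\end{example}

\subsection{Our Results}

We start with structure. Submodular costs do have reservation values, and submodularity is exactly the condition under which one order serves every outside option.

\medskip\noindent{\bf Theorem 1 (see Theorems~\ref{thm:structure} and~\ref{thm:converse}):}
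A cost function is submodular if and only if, for all value distributions, one inspection order is optimal for every outside option $y\ge0$. In that case there are numbers $z_i$, independent of $y$, such that the optimal utility is $\E[\max\{y,\max_i\min(V_i,z_i)\}]$.
\medskip

Here $z_i$ depends on the other boxes as well. The proof is short and does not use the fixed-order theorem of~\cite{BEFF}, so it reproves that theorem. The result extends from boxes to arbitrary finite Markov arms.

\medskip\noindent{\bf Theorem 2 (see Theorem~\ref{thm:bandit}):}
The discounted multi-armed bandit problem with a submodular set-up cost has an optimal index policy, which sets up the arms in a fixed order.
\medskip

Our main result concerns computation. Suppose that all boxes outside a set $R$ have been opened. We call $R$ a \emph{piece} if the remaining cost function is connected, meaning that it is not a sum of two functions on disjoint nonempty sets of boxes. Let $\rho(c)$ be the number of pieces.

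\medskip\noindent{\bf Theorem 3 (see Theorems~\ref{thm:alg} and~\ref{thm:lower}):}
Let $c$ be any submodular cost function. An optimal strategy can be computed from cost queries in time $\rho(c)$ times a polynomial in the input size. Conversely, on the submodular costs that have the same pieces as $c$, deciding whether positive utility is attainable requires $\Omega(\rho(c)/n^2)$ cost queries, even with randomization.
\medskip

Consider any class of submodular costs in which membership depends only on the family of pieces. If $\rho$ is polynomially bounded on the class, the problem can be solved exactly in polynomial time. Otherwise, polynomially many queries give no multiplicative approximation at all. This dichotomy needs no complexity assumption. The table lists some consequences of the algorithm; the first two were known.

\begin{center}
\begin{tabular}{ll}
\toprule
Cost function & Bound on $\rho(c)$\\
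\midrule
Additive~\cite{Weitzman} & $n$\\
Fees on a laminar family, i.e., tree costs~\cite{BFLL,BEFF} & $2n$\\
Fees on intervals of a line or a cycle & $n^2$\\
Additive, plus $k$ fees on arbitrary sets & $n+2^k$\\
Matroid rank, with components of rank at most $r$ & $n(n+1)^r$\\
\bottomrule
\end{tabular}
\end{center}

The query bound concerns costs whose numerical values are unknown. Our last result concerns costs that are given explicitly. Its first part answers the question of~\cite{BEFF}. Its second part classifies matroid rank costs, the class used in their lower bound.

\medskip\noindent{\bf Theorem 4 (see Theorems~\ref{thm:budget} and~\ref{thm:matroid}):}
For budget-additive costs, it is NP-hard to decide whether positive utility is attainable. For the rank functions of a minor-closed class of matroids, Pandora's problem is solvable in polynomial time if the connected matroids in the class have bounded rank. For every other such class, the decision problem is NP-hard.

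\subsection{Our Techniques}

\noindent\textbf{Structure.}
Raise the outside option until searching just breaks even. Let $A$ be the set that a break-even strategy opens when it finds nothing better. Now give every box outside $A$ the discount it would receive if $A$ were already open. By submodularity this only lowers costs, and it splits the instance into two independent parts. A classical argument of Whittle bounds the value of such an instance. The bound is attained by a strategy that finishes $A$ before it opens anything else, and this strategy gains nothing from the discount.

\medskip\noindent\textbf{The algorithm.}
Independent parts of an instance affect each other only through the best value seen, which acts as an outside option. Since the order of each part does not depend on the outside option, we can solve the parts separately and merge their orders. Dynamic programming therefore has to visit only the pieces.

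\medskip\noindent\textbf{The query bound.}
We take a large antichain of pieces and choose fees, level by level, so that every member of the antichain lies on a search order that nearly breaks even. A small discount on any one member makes searching profitable, and a query tests only one member.

\medskip\noindent\textbf{NP-hardness.}
With rare prizes, a budget-additive instance becomes a scheduling problem, in which we encode Subset Sum. A much rarer and much larger prize acts as a subsidy for opening a box. With such subsidies, each of two simple families of matroids simulates every budget-additive cost.

\subsection{Related Work}

The closest work is~\cite{BEFF}. The existence of a common order for all outside options can also be deduced from their theorem, by treating the outside option as a free box. The converse, the utility formula and Theorems 2--4 do not appear there. Search on trees was solved by Keller and Oldale~\cite{KO} and by Boodaghians et al.~\cite{BFLL}.

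Our structural proof combines two known ideas. The first is Whittle's treatment~\cite{Whittle} of the Gittins index~\cite{Gittins} through a retirement option, including his condition for superprocesses. Lemma~\ref{lem:whittle} is his argument in our setting. See Brown and Smith~\cite{BS} for its use as an upper bound, and Chawla et al.~\cite{CCHS} for the representation of a value function by a random variable. The second idea is Sidney's decomposition in scheduling~\cite{Sidney}. Glazebrook and Gittins~\cite{GG} studied precedence constraints by index methods. Fokkink, Lidbetter and V\'egh~\cite{FLV} extended the decomposition to submodular costs, in an ordering problem of Pisaruk~\cite{Pisaruk}, and solved its series-parallel case. Pisaruk had shown that this problem takes exponential time in the worst case. It involves no values and no decision about when to stop.

Olszewski and Weber~\cite{OW} and Choi~\cite{Choi} ask which payoff functions admit index rules. Choi requires the index of a box to ignore the other unopened boxes, so his necessary conditions do not apply to our reservation values. Banks and Sundaram~\cite{BanksS} rule out index policies when a cost is paid at every switch between arms; our set-up costs are paid once. Harris, Nagarajan and Tan~\cite{HNT} give approximation algorithms and hardness results for series testing with subadditive batch costs, and Dughmi et al.~\cite{DKLP} study Pandora's problem with batches. In both models the shared cost is paid again for each batch.

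\section{Preliminaries}\label{sec:prelim}

An instance has a set $N$ of $n$ boxes, independent values $V_i\ge0$ with finite means, and a monotone cost function $c:2^N\to\mathbb R_{\ge0}$ with $c(\emptyset)=0$. We write $\vee$ and $\wedge$ for maximum and minimum, $S+i$ for $S\cup\{i\}$, and $a(S)=\sum_{i\in S}a_i$ for a vector $a$.

A strategy $\pi$ opens boxes adaptively. Let $S(\pi)$ be the set it opens, and let $M(\pi)$ be the largest value it sees, or $0$ if it opens nothing. For an outside option $y\ge0$, put
\[
\util_y(\pi)=\E\big[y\vee M(\pi)-c(S(\pi))\big],\qquad \Phi(y)=\sup_\pi\util_y(\pi).
\]
The model of~\cite{BEFF} is the case $y=0$. As there, a \emph{fixed-order} strategy opens an initial segment of a fixed permutation, and only its stopping time is adaptive. An order is \emph{optimal for $y$} if some strategy with this fixed order attains $\Phi(y)$.

\paragraph{Cost functions.}
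Write $c(T\mid S)=c(S\cup T)-c(S)$. The \emph{contraction} $c/S$ is the function $c(\cdot\mid S)$ on $N\setminus S$, and $c|_A$ is the restriction of $c$ to subsets of $A$. A \emph{direct sum}, written $\oplus$, is a sum of functions on disjoint sets of boxes. The function $c$ is \emph{submodular} if $c(S)+c(T)\ge c(S\cup T)+c(S\cap T)$ for all $S,T$. Contractions and restrictions of submodular functions are submodular. Examples are the \emph{budget-additive} functions $p(S)\wedge B$ with $p\ge0$, the rank functions of matroids, and the \emph{coverage} functions $\sum_E w_E\ind{E\cap S\ne\emptyset}$ with fees $w_E\ge0$.

\paragraph{Capped values and leaders.}
Let $\Phi_S$ be the value function of the \emph{residual instance}, which has boxes $N\setminus S$ and cost $c/S$. Backward induction gives
\begin{equation}\label{eq:bellman}
\Phi_S(y)=y\vee\max_{i\notin S}Q_{S,i}(y),\qquad
Q_{S,i}(y)=\E\,\Phi_{S+i}(y\vee V_i)-c(i\mid S).
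\end{equation}
Each function $y\mapsto\util_y(\pi)$ is convex, nondecreasing and $1$-Lipschitz, and hence so is $\Phi_S$. Also, $0\le\Phi_S(y)-y\le\E(\max_iV_i-y)^+$, which tends to $0$ as $y\to\infty$. The right derivative of $\Phi_S$ is therefore the distribution function of a random variable $K_S\ge0$, and
\[
\Phi_S(y)=\E[y\vee K_S].
\]
We call $K_S$ the \emph{capped value} of the residual instance. Its essential supremum $t(S)\in[0,\infty]$ is the \emph{index}. Stopping is optimal exactly when $y\ge t(S)$. An instance with no boxes has capped value $0$.

\begin{definition}
A box $i\notin S$ is a \emph{leader} of the residual instance if $Q_{S,i}(y)=\Phi_S(y)$ for all $0\le y<t(S)$. An order $i_1,\dots,i_n$ is \emph{universal} if each $i_j$ is a leader after $i_1,\dots,i_{j-1}$ have been opened. Its \emph{thresholds} are $t_j=t(\{i_1,\dots,i_{j-1}\})$.
\end{definition}

If $0<t(S)<\infty$, a leader also satisfies the equality at $y=t(S)$, by continuity. Given a universal order, let $\pi_y$ be the strategy that opens $i_j$ if the best value so far, counting $y$, is below $t_j$, and stops otherwise. By~\eqref{eq:bellman}, $\pi_y$ is optimal for $y$. So a universal order is optimal for every outside option.

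\paragraph{Computational model.}
In computational statements the distributions have finite supports and are listed explicitly, and all numbers are rational. A \emph{cost query} returns $c(S)$. The input size includes the largest bit length of an answer. The \emph{decision problem} asks whether $\Phi(0)>0$. Any multiplicative approximation of the optimal utility solves it.

\section{Reservation Values for Submodular Costs}\label{sec:structure}

This section proves the following theorem and its converse.

\begin{theorem}\label{thm:structure}
Every instance with a submodular cost has a universal order. For any universal order $i_1,\dots,i_n$, put $z_{i_j}=\min\{t_1,\dots,t_j\}$. Then
\[
\Phi(y)=\E\Big[y\vee\max_{i\in N}\,(V_i\wedge z_i)\Big]\qquad\text{for all }y\ge0.
\]
\end{theorem}

The main step is the following lemma.

\begin{lemma}\label{lem:leader}
Every nonempty instance with a submodular cost has a leader.
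\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Contractions of $c$ are submodular, so choosing leaders repeatedly gives a universal order. Let $y>0$ be a point where $\Phi$ is differentiable. The convex function $x\mapsto\util_x(\pi_y)$ lies below $\Phi$ and touches it at $y$. Hence $\Phi'(y)=\Prob(M(\pi_y)\le y)$.

If $\pi_y$ sees no value above $y$, it opens exactly the boxes with $z_i>y$. So $M(\pi_y)\le y$ if and only if $V_i\le y$ for all these boxes, that is, if and only if $\max_i(V_i\wedge z_i)\le y$. This holds for almost every $y$, so $K_\emptyset$ has the law of $\max_i(V_i\wedge z_i)$.
\end{proof}

For instance, Example~2 of~\cite{BEFF} has two boxes, each worth $2$ with probability $1/3$, and every nonempty set costs $1$. There $z_1=z_2=1/5$, and the formula gives the optimal utility $\frac59\cdot\frac15=\frac19$.

\subsection{Setup for Lemma~\ref{lem:leader}}

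We need Whittle's argument for independent parts. It does not use submodularity.

\begin{lemma}\label{lem:whittle}
Let $c=c^1\oplus\dots\oplus c^k$, and let $K^1,\dots,K^k$ be independent copies of the capped values of the parts.
\begin{enumerate}
\item[(a)] We have $\Phi(y)\le\E[y\vee K^1\vee\dots\vee K^k]$.
\item[(b)] Suppose that every nonempty residual instance of every part has a leader. Then equality holds in (a), and a leader of a part with the largest index is a leader of the whole instance.
\end{enumerate}
\end{lemma}

\begin{proof}
A superscript $j$ refers to part $j$ after its boxes in $S$ have been opened. Put $\Psi_S(y)=\E[y\vee\max_jK^j_S]$. Let $i\notin S$ belong to part $j$, and let $Y=y\vee\max_{l\ne j}K^l_S$, taken independent of $V_i$. Then
\begin{equation}\label{eq:whittle}
\Psi_S(y)=\E\,\Phi^j_S(Y)\ \ge\ \E\,Q^j_{S,i}(Y)=\E\,\Psi_{S+i}(y\vee V_i)-c(i\mid S).
\end{equation}
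Also $\Psi_S(y)\ge y$. Backward induction in~\eqref{eq:bellman} gives $\Phi_S\le\Psi_S$, which proves (a).

For (b), let part $j$ have the largest index $\tau$ at $S$. If $y\ge\tau$, then $\Psi_S(y)=y$. If $y<\tau$, then $\tau>0$ and $Y\le\tau$ almost surely, so~\eqref{eq:whittle} is an equality when $i$ is a leader of part $j$. Thus $\Psi$ satisfies~\eqref{eq:bellman} and equals $\Phi$. The index of the whole instance is $\tau$, and $i$ is a leader.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:leader}}

We use induction on $n$. Write $t=t(\emptyset)$. If $t=0$, every box is a leader. If $c(\{i\})=0$ for some $i$, then $c(S+i)=c(S)$ for all $S$. Opening $i$ first then never hurts, so $i$ is a leader. Otherwise every nonempty set has positive cost, and $t$ is finite because $\E(\max_iV_i-y)^+\to0$. So assume $0<t<\infty$.

\paragraph{A break-even strategy.}
Letting $y$ increase to $t$ in~\eqref{eq:bellman}, we find a box $i_1$ with $Q_{\emptyset,i_1}(t)=t$. We will show that $i_1$ is a leader. By induction, the instance that remains after $i_1$ has a universal order $i_2,\dots,i_n$, with thresholds $t_2,\dots,t_n$. Put $t_{n+1}=0$. Let $\alpha$ be the strategy that opens $i_1$ and then follows these thresholds as if the outside option were $t$. Then $\util_t(\alpha)=t$.

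Let $k\ge1$ be the least integer with $t_{k+1}\le t$. Put $A=\{i_1,\dots,i_k\}$ and $M=\max_{i\in A}V_i$. The strategy $\alpha$ never leaves $A$, and it opens all of $A$ unless it sees a value above $t$. Moreover, $t(A)\le t$, so $K_A\le t$ almost surely.

\paragraph{The instance restricted to $A$.}
Let $y\le t$, and let $\pi$ be a strategy that stays in $A$. For every realization,
\[
t\vee M(\pi)-y\vee M(\pi)=\big(t-y\vee M(\pi)\big)^+\ \ge\ (t-y\vee M)^+,
\]
with equality for $\pi=\alpha$. Since $\util_t(\pi)\le\Phi(t)=t$, we get
\begin{equation}\label{eq:restricted}
\util_y(\pi)\le t-\E(t-y\vee M)^+=\E[y\vee(M\wedge t)],
\end{equation}
again with equality for $\alpha$. For $y\ge t$, stopping at once is optimal. So the instance with cost $c|_A$ has capped value $M\wedge t$.

\paragraph{An upper bound.}
Let $c'=c|_A\oplus c/A$. By submodularity,
\[
c'(S)=c(S\cap A)+c(S\cup A)-c(A)\le c(S).
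\]
Lowering costs can only raise the optimal utility. Lemma~\ref{lem:whittle}(a), applied to $c'$, therefore gives
\begin{equation}\label{eq:upper}
\Phi(y)\le\E[y\vee(M\wedge t)\vee K_A],
\end{equation}
where $K_A$ is independent of $M$.

\paragraph{Attaining the bound.}
Let $y<t$, and return to the cost $c$. Run $\alpha$. If it sees no value above $t$, it has opened all of $A$, and we continue optimally from there. By~\eqref{eq:restricted}, the utility is
\[
\E[y\vee(M\wedge t)]+\E\big[\ind{M\le t}\big(y\vee M\vee K_A-y\vee M\big)\big].
\]
When $M>t$ we have $y\vee(M\wedge t)=t\ge K_A$. So this utility equals the right side of~\eqref{eq:upper}. The strategy is thus optimal, and it starts with $i_1$ for every $y<t$. Hence $i_1$ is a leader. \qed

\subsection{Submodularity is Necessary}

The next lemma says that rare large prizes act as subsidies. We use it again in Section~\ref{sec:explicit}. For $a\in\mathbb R_{\ge0}^N$, define the \emph{subsidized utility} $\util^a_y(\pi)=\util_y(\pi)+\E\,a(S(\pi))$.

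\begin{lemma}\label{lem:subsidy}
Suppose that $y$ and all $V_i$ lie in $[0,L]$, and let $H>L\vee a(N)$. Independently for each $i$, let $\tilde V_i$ equal $H$ with probability $a_i/H$, and $V_i$ otherwise.
\begin{enumerate}
\item[(a)] For every strategy $\tilde\pi$ for the values $\tilde V$, some randomized strategy $\pi$ for the values $V$ opens the same random sequence of boxes and satisfies $\util_y(\tilde\pi)\le\util^a_y(\pi)$.
\item[(b)] For every strategy $\pi$ for $V$, some strategy $\tilde\pi$ for $\tilde V$ satisfies
$\util_y(\tilde\pi)\ge\util^a_y(\pi)-a(N)(L+a(N))/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_i$ indicate that $\tilde V_i=H$. For (a), $\pi$ draws the $Z_i$ itself and simulates $\tilde\pi$. If $S$ is the opened set, the reward of $\tilde\pi$ exceeds that of $\pi$ by at most $H\sum_{i\in S}Z_i$. This has mean $\E\,a(S)$, because $Z_i$ is independent of the event $i\in S$.

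For (b), $\tilde\pi$ simulates $\pi$ and feeds it a fresh sample of $V_i$ whenever $Z_i=1$. The simulated run is independent of $Z$. Given this run, some opened box shows $H$ with probability between $a(S)/H-(a(N)/H)^2$ and $a(N)/H$. In that case the reward is $H$ instead of at most $L$. Otherwise the two rewards agree.
\end{proof}

\begin{theorem}\label{thm:converse}
If $c$ is not submodular, there are finitely supported distributions and two outside options such that no order is optimal for both.
\end{theorem}

\begin{proof}
There are a set $T$ and distinct boxes $i,j\notin T$ with $c(i\mid T+j)-c(i\mid T)=3g>0$. Give each box of $T$ the subsidy $c(N)$. Put $a_i=c(i\mid T)$ and $a_j=c(j\mid T)$, and give no other subsidies. With $b=a(T)-c(T)$, we have
\[
a(S)-c(S)\le b-3g\,\ind{i,j\in S}\qquad\text{for all }S,
\]
with equality for $T+i$, $T+j$ and $T+i+j$. For $S\supseteq T$, the inequality follows from monotonicity. If $S$ misses a box of $T$, the left side is at most $a(T)-c(N)+a_i+a_j\le b-3g$.

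Let $V_i=2g$. Let $V_j$ be $3g$ or $0$ with equal probability, and let all other values be $0$. Opening $T+i$ has subsidized utility $b+2g$ when $y=0$. Opening $T+j$ has subsidized utility $b+2.5g$ when $y=2g$. For either outside option, a run that opens both $i$ and $j$ earns at most $b$.

Hence an order with $j$ before $i$ earns at most $b+1.5g$ when $y=0$. An order with $i$ before $j$ earns at most $b+2g$ when $y=2g$. Every order thus loses at least $g/2$ for one of the two outside options. By Lemma~\ref{lem:subsidy} with $H$ large, a positive loss remains for the values $\tilde V$ without subsidies.
\end{proof}

\section{Extension to Bandits with Set-up Costs}\label{sec:bandit}

Replace each box by an arm, which is a finite Markov chain with a given initial state. Playing an arm in state $s$ earns $r(s)$, moves that arm to a random next state $s'$, and discounts the future by $\beta\in(0,1)$. An arm must be set up before it is played. Setting up arm $i$ takes no time and costs $c(i\mid S)$, where $S$ is the set of arms already set up. The player may retire at any time for a lump sum $y\ge0$.

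For a single arm that is already set up, the value function satisfies
\[
\varphi_s(y)=y\vee\big(r(s)+\beta\,\E\,\varphi_{s'}(y)\big).
\]
It is convex, nondecreasing and $1$-Lipschitz, and it equals $y$ for large $y$. As in Section~\ref{sec:prelim}, $\varphi_s(y)=\E[y\vee W_s]$ for a bounded random variable $W_s\ge0$. The essential supremum $G(s)$ of $W_s$ is the Gittins index in its retirement form, truncated at $0$. Form a Pandora instance with cost $c$, in which $V_i$ has the law of $W_s$ for the initial state $s$ of arm $i$.

\begin{theorem}\label{thm:bandit}
Let $c$ be submodular. Let $i_1,\dots,i_n$ be a universal order of this Pandora instance, and put $t_{n+1}=0$. The following policy is optimal. When $i_1,\dots,i_{j-1}$ have been set up, compare $y$, $t_j$, and the current Gittins indices of these arms. Retire if $y$ is a largest of these numbers. Otherwise set up $i_j$ if $t_j$ is largest, and otherwise play an arm with the largest Gittins index.
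\end{theorem}

\begin{proof}
Suppose that the arms in $S$ are set up and have states $\mathbf s=(s_i)_{i\in S}$. With all variables independent, put
\[
\Psi(S,\mathbf s)=\E\Big[y\vee K_S\vee\max_{i\in S}W_{s_i}\Big].
\]
We compare $\Psi$ with the result of each action. For retirement, $\Psi\ge y$, with equality if $y$ is at least $t(S)$ and all $G(s_i)$.

For playing arm $i\in S$, let $Y$ be the maximum of all terms other than $W_{s_i}$. Then
\[
\Psi(S,\mathbf s)=\E\,\varphi_{s_i}(Y)\ge r(s_i)+\beta\,\E\,\Psi(S,\mathbf s').
\]
Equality holds if the policy plays $i$, because then $G(s_i)>0$ and $Y\le G(s_i)$ almost surely.

For setting up arm $i\notin S$, let $Y=y\vee\max_{l\in S}W_{s_l}$, and let $\mathbf s^+$ extend $\mathbf s$ by the initial state of $i$. Then
\[
\Psi(S,\mathbf s)=\E\,\Phi_S(Y)\ge\E\,Q_{S,i}(Y)=\Psi(S+i,\mathbf s^+)-c(i\mid S).
\]
Equality holds if the policy sets up $i$, because then $i$ is a leader, $t(S)>0$ and $Y\le t(S)$ almost surely.

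The function $\Psi$ is bounded, and there are at most $n$ set-up steps. Iterating the inequalities shows that no policy earns more than $\Psi$, and that the stated policy earns exactly $\Psi$.
\end{proof}

\section{Computational Results}\label{sec:computational}

Throughout this section $c$ is submodular. We define pieces, give the algorithm, and then prove the matching lower bound.

\subsection{Pieces of a Cost Function}

We use some standard facts~\cite{Cunningham}. A set $A$ is a \emph{separator} of $c$ if $c(A)+c(N\setminus A)=c(N)$, or equivalently if $c=c|_A\oplus c|_{N\setminus A}$. The minimal nonempty separators partition $N$ and are called \emph{components}. The function is \emph{connected} if it has one component. The components can be found in polynomial time from cost queries, by repeatedly minimizing the symmetric submodular function $c(A)+c(N\setminus A)$ over proper nonempty sets~\cite{Queyranne}.

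\begin{definition}
A nonempty set $R\subseteq N$ is a \emph{piece} of $c$ if $c/(N\setminus R)$ is connected. The number of pieces is $\rho(c)$.
\end{definition}

Contracting a direct sum contracts each summand separately. This gives the following.

\begin{observation}\label{obs:pieces}
If $R$ is a component of $c/S$, then $(c/S)|_R=c/(N\setminus R)$, so $R$ is a piece. Every piece disjoint from $S$ lies inside one component of $c/S$.
\end{observation}

We can now justify the table in the introduction. If $c$ is a coverage function, then $c/(N\setminus R)$ retains exactly the fees on the sets $E\subseteq R$. So a piece is either a single box or the union of a connected family of sets with positive fees. This gives the first four rows. For a matroid, a piece $R$ lies in a component $C$. If $X$ is a basis of $C\setminus R$, then $R$ is a component of $c/X$. There are at most $(n+1)^r$ choices of $X$, which gives the last row.

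\subsection{The Algorithm}

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given finitely supported distributions and query access to a submodular cost $c$, computes a universal order, its thresholds and the optimal utility. Its running time is $\rho(c)$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
We use two subroutines.

\emph{Merging.} Suppose that we have universal orders, with thresholds, for the parts of a direct sum. Repeatedly remove the first box from a list whose first threshold is largest. By Lemmas~\ref{lem:leader} and~\ref{lem:whittle}(b), the result is a universal order for the sum, and each box keeps its threshold.

\emph{Evaluating an order.} Number the boxes of an order $1,\dots,m$, and let $c_1,\dots,c_m$ be their successive marginal costs. Put $f_{m+1}(y)=y$ and
\[
f_j(y)=y\vee\Big(\Prob(V_j\le y)f_{j+1}(y)+\sum_{v>y}\Prob(V_j=v)f_{j+1}(v)-c_j\Big).
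\]
The second argument of the maximum is $1$-Lipschitz. So each step creates at most one new breakpoint outside the supports, and $f_j$ is piecewise linear with polynomially many segments. By induction, the slopes and intercepts have a common denominator: the product of the denominators of all probabilities, all support values and $c_1,\dots,c_m$. Hence all $f_j$ can be computed exactly in polynomial time.

The main procedure takes a piece $R$ and returns a universal order, with thresholds, for the cost $c/S$, where $S=N\setminus R$. For each $i\in R$ it does the following.
\begin{enumerate}
\item Find the components of $c/(S+i)$. They are smaller pieces, by Observation~\ref{obs:pieces}.
\item Solve these pieces recursively and merge their orders.
\item Put $i$ in front of the merged order and evaluate the result.
\end{enumerate}
The merged order is universal, so step 3 yields the function $y\vee Q_{S,i}(y)$. By Lemma~\ref{lem:leader}, one of these $|R|$ functions dominates the others at every $y$. It equals $\Phi_S$, and its box is a leader. We find it by comparing the functions at $0$ and at all breakpoints. We return its order, whose first threshold is the least $y$ with $\Phi_S(y)=y$.

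Finally, we solve the components of $c$, merge their orders and evaluate the result. All answers are stored, so each piece is processed at most once, with polynomial work.
\end{proof}

\subsection{Hard Instances for Every Family of Pieces}\label{sec:family}

Fix $c$ with $\rho(c)>n^2$. Some box $e$ lies in at least $\rho(c)/n$ pieces. Let $\cL$ be the family of pieces that contain $e$. For $e\notin S$, let $R(S)$ be the component of $c/S$ that contains $e$. By Observation~\ref{obs:pieces}, $R(S)\in\cL$, and it contains every member of $\cL$ that is disjoint from $S$. For $e\in S$, put $R(S)=\emptyset$. Let $C=R(\emptyset)$ and $m=|C|$.

The \emph{depth} of $R\in\cL$ is the largest $d$ for which $\cL$ contains a chain $C=R_0\supsetneq\dots\supsetneq R_d=R$. There are at most $n$ depths. So for some $k$, the family $\cA$ of members of depth $k$ satisfies
\[
|\cA|\ge\rho(c)/n^2>1.
\]
In particular, $k\ge1$. For a function $h:\cL\to\mathbb R_{\ge0}$, put $h(\emptyset)=0$ and
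\[
c_h(S)=h(C)-h(R(S)).
\]

\begin{claim}\label{cl:coverage}
Suppose that $h(R)\ge\sum_{R'\in\cL,\,R'\subsetneq R}h(R')$ for all $R\in\cL$. Then $c_h$ is a coverage function, and for every $\mu>0$ the function $c_h+\mu c$ has the same pieces as $c$.
\end{claim}

\begin{proof}
Define fees on $\cL$ recursively by $h(R)=\sum_{R'\subseteq R}w_{R'}$. By induction, $0\le w_R\le h(R)$. A member of $\cL$ avoids $S$ exactly when it lies in $R(S)$. Hence $c_h(S)=\sum_Rw_R\ind{R\cap S\ne\emptyset}$.

All fees that remain in $c_h/S$ are on subsets of one component of $c/S$. So every separator of $c/S$ is a separator of $c_h/S$. A set separates a sum of submodular functions exactly when it separates each of them. Thus $(c_h+\mu c)/S$ and $c/S$ have the same separators.
\end{proof}

Each box of $C$ will hold a prize with probability $1/2$. For an order $\sigma$ of $C$ with prefixes $S_0=\emptyset,S_1,\dots,S_m$, put
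\[
\lambda_\sigma(R)=\sum_{j\ge1:\,R(S_j)=R}2^{-j},\qquad
\Gamma_d(\sigma)=\sum_{R:\ 1\le\operatorname{depth}(R)\le d}\lambda_\sigma(R)\,h(R).
\]
Say that $\sigma$ \emph{visits} $R\in\cL$ if $R=R(S_j)$ for some $j\ge0$. The visited sets form a chain, so $\sigma$ visits at most one set of each depth. If $\sigma$ visits $R\ne C$, then $2^{-n}\le\lambda_\sigma(R)<1$. Put
\[
\Delta_d=4^{(n+1)(k-d)},\qquad T_d=\Delta_1+\dots+\Delta_d\qquad(0\le d\le k).
\]

\begin{claim}\label{cl:ties}
One can choose integers $h(R)$ at depths $1,\dots,k$ so that the following hold for $1\le d\le k$.
\begin{enumerate}
\item[(i)] Every order $\sigma$ has $\Gamma_d(\sigma)\le T_d$.
\item[(ii)] Every $R$ of depth $d$ is visited by an order $\sigma$ with $\Gamma_d(\sigma)>T_d-1$.
\item[(iii)] Every $R$ of depth $d$ has $\Delta_d\le h(R)\le2^n(\Delta_d+1)$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $d$. Properties (i) and (ii) hold trivially for $d=0$. Let $R$ have depth $d\ge1$. Choose $R'\supsetneq R$ of depth $d-1$, and an order $\sigma'$ that satisfies (ii) for $R'$. Keep $\sigma'$ up to the last prefix $S_j$ with $R(S_j)=R'$. Continue with the boxes of $R'\setminus R$, and then with the remaining boxes. The new order visits $R$. In both orders, every set visited after step $j$ is strictly inside $R'$ and so has depth at least $d$. Hence the new order also has $\Gamma_{d-1}>T_{d-1}-1$.

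Now define
\[
h(R)=\left\lfloor\ \min_{\sigma\text{ visits }R}\frac{T_d-\Gamma_{d-1}(\sigma)}{\lambda_\sigma(R)}\right\rfloor.
\]
Every numerator is at least $\Delta_d$, which gives the lower bound in (iii). The order just constructed gives the upper bound. Property (i) holds because an order visits at most one set of depth $d$. An order that attains the minimum satisfies (ii).
\end{proof}

Complete the definition by putting $h(C)=(2^m-1)\Delta_0+T_k$, and $h=0$ at depths above $k$. For $R\in\cA$, let $h^R$ be obtained from $h$ by adding $2^{n+1}$ to $h(R)$. With $\mu=1/(1+c(N))$, define
\[
c^0=c_h+\mu c,\qquad c^R=c_{h^R}+\mu c.
\]
Each box of $C$ has value $2^m\Delta_0$ or $0$ with equal probability. All other boxes have value $0$.

\begin{lemma}\label{lem:family}
The functions $c^0$ and $c^R$ are submodular costs with the same pieces as $c$. The optimal utility is $0$ under $c^0$ and positive under every $c^R$.
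\end{lemma}

\begin{proof}
Under $h$ or $h^R$, a set of depth $d$ with $1\le d\le k$ has value at most $2^n(\Delta_d+3)\le2^{n+2}\Delta_d$. So the values of the proper subsets of a set of depth $d<k$ sum to at most $2^{2n+2}\Delta_{d+1}=\Delta_d$. Proper subsets of a set of depth at least $k$ have value $0$. Thus Claim~\ref{cl:coverage} applies.

Consider first the cost $c_h$. It suffices to consider strategies that open a fixed list of boxes of $C$ and stop at the first prize. Suppose that the list is nonempty and omits a box of $C$. Its expected reward is at most $(2^m-2)\Delta_0$. Its cost is always at least $h(C)-\Delta_0$, which is larger.

Suppose next that the list is an order $\sigma$ of all of $C$. Its expected reward is $(2^m-1)\Delta_0$. The first prize appears at step $j$ with probability $2^{-j}$, and $R(S_m)=\emptyset$, so its expected cost is $h(C)-\Gamma_k(\sigma)$. Its utility is therefore $\Gamma_k(\sigma)-T_k\le0$.

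Under $c_{h^R}$, take the order from Claim~\ref{cl:ties}(ii) for $R$. Its utility rises by $2^{n+1}\lambda_\sigma(R)\ge2$, so it exceeds $1$. Finally, adding $\mu c$ lowers each utility by an amount in $[0,1)$.
\end{proof}

\subsection{The Query Lower Bound}

\begin{theorem}\label{thm:lower}
Let $c$ be a submodular cost function with $\rho(c)>n^2$. Suppose that a randomized algorithm solves the decision problem with probability at least $2/3$ whenever the cost is submodular and has the same pieces as $c$. Then it makes at least $\rho(c)/(3n^2)$ cost queries in the worst case, even if it knows $c$.
\end{theorem}

\begin{proof}
Use the instances of Section~\ref{sec:family}. We have $c^R(S)=c^0(S)$ unless $R(S)=R$. Suppose that the algorithm makes at most $q$ queries, and run it on $c^0$. For some $R\in\cA$, the probability that it queries a set $S$ with $R(S)=R$ is at most $q/|\cA|$. Its acceptance probabilities on $c^0$ and $c^R$ then differ by at most $q/|\cA|$. By Lemma~\ref{lem:family}, they must differ by at least $1/3$.
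\end{proof}

The integers in the construction have $O(n^2)$ bits, so the instances have polynomial input size whenever $c$ does. If $c(S)=\sqrt{|S|}$, every nonempty set is a piece. The query complexity over all submodular costs is therefore $2^n$, up to a polynomial factor.

\section{Explicit Cost Functions}\label{sec:explicit}

\subsection{Budget-Additive Costs}

\begin{theorem}\label{thm:budget}
The decision problem is NP-hard for budget-additive costs, even if all values lie in $\{0,L\}$ for a common prize $L$.
\end{theorem}

We reduce from a scheduling problem. A set $J$ of jobs has positive rational lengths $p_j$ and weights $w_j$. For an order $\sigma$ of $J$, let $C_j$ be the total length of $j$ and the jobs before it. Put
\[
F(\sigma)=\sum_{j\in J}w_j(1-C_j)^+.
\]
The next lemma is proved in Appendix~\ref{app:explicit}.

\begin{lemma}\label{lem:scheduling}
Given the jobs and rationals $\tau\in(0,1)$ and $\eta\in(0,2/5)$, it is NP-hard to distinguish $\max_\sigma F(\sigma)\le\tau$ from $\max_\sigma F(\sigma)\ge\tau+2\eta$. This holds even if $p(J)>1$, $\frac12\le w(J)\le1$, and $w_j<\frac25p_j$ for all $j$.
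\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Take one box for each job, and let $c(S)=p(S)\wedge1$. Box $j$ holds $L$ with probability $\eta w_j$, where
\[
L=\frac{1-\eta\tau}{P},\qquad P=1-\prod_{j}(1-\eta w_j).
\]
We have $P\ge\eta w(J)(1-\eta/2)\ge2\eta/5$, so $\eta L\le5/2$.

It suffices to consider strategies that open a fixed list and stop at the first prize. If the list has total length at most $1$, its costs are additive. Each box then has $\eta w_jL<p_j$, so the utility is at most $0$. If the list is longer, the remaining boxes can be appended for free, so we may assume that it is an order $\sigma$ of $J$. Let $q_j\in[1-\eta,1]$ be the probability that no box before $j$ holds a prize. The utility is
\[
LP-1+\sum_jq_j\,\eta w_j(1-C_j)^+=\eta\Big(\sum_jq_jw_j(1-C_j)^+-\tau\Big).
\]
Since $F(\sigma)\le1$, this lies between $\eta(F(\sigma)-\tau-\eta)$ and $\eta(F(\sigma)-\tau)$. So the optimal utility is $0$ in the first case of Lemma~\ref{lem:scheduling}, and at least $\eta^2$ in the second.
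\end{proof}

It follows that no polynomial-time algorithm can play a strategy that earns a positive fraction of the optimum, unless $\mathrm P=\mathrm{NP}$. Indeed, we could feed it the value $0$ at every step, record its list, and evaluate that list exactly.

\subsection{A Dichotomy for Matroid Rank Costs}

\begin{theorem}\label{thm:matroid}
Let $\cM$ be a class of matroids closed under isomorphism and minors, and consider Pandora's problem with their rank functions as costs.
\begin{enumerate}
\item[(a)] If the connected members of $\cM$ have bounded rank, an optimal strategy can be computed in polynomial time from rank queries.
\item[(b)] Otherwise the decision problem is NP-hard, even for explicitly given graphic members of $\cM$ and distributions with at most three values.
\end{enumerate}
\end{theorem}

Two families of matroids are responsible for (b). Let $J$ be a set of size $k$. The \emph{$k$-circuit} has ground set $J+o$ and rank function $|S|\wedge k$. This is the cost in Example~\ref{ex:two}(b). The \emph{$k$-book} is the graphic matroid of $k$ triangles that share an edge $o$. Its other elements form \emph{pages} $\{j,j'\}$ for $j\in J$. The rank of $S$ is the number of pages that $S$ meets, plus $1$ if $S$ contains $o$ or a whole page.

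The next lemma is an unavoidable-minor statement of a familiar kind (see~\cite{Oxley}), and we claim no novelty for it. Appendix~\ref{app:explicit} contains a proof.

\begin{lemma}\label{lem:minors}
If the connected members of $\cM$ have unbounded rank, then $\cM$ contains the $k$-circuit for all $k$, or the $k$-book for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Part (a) follows from Theorem~\ref{thm:alg} and the bound $\rho(c)\le n(n+1)^r$.

For (b), take an instance from the proof of Theorem~\ref{thm:budget}. Scale its costs and values so that $p(J)=1$. The cost is now $p(S)\wedge B$ with $B<1$. Let $c$ be the rank function of the $|J|$-circuit or the $|J|$-book, according to Lemma~\ref{lem:minors}. The boxes of $J$ keep their values, and the other boxes have value $0$. Use the subsidies
\[
a_j=1-p_j,\qquad a_o=1-B,\qquad\text{and, in the book,}\quad a_{j'}=p_j.
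\]
Put $\hat c=c-a$. In both matroids, $\hat c(T)=p(T)$ for $T\subseteq J$, and $\hat c(N)=B$. Moreover,
\begin{equation}\label{eq:simulate}
\hat c(S)\ge p(S\cap J)\wedge B\qquad\text{for all }S.
\end{equation}
In the circuit, the remaining sets are $T+o$ with $T\subsetneq J$, and $\hat c(T+o)=p(T)+B$. In the book, each page has total subsidy $1$. So if $S$ contains $o$ or a whole page, then $\hat c(S)\ge1-a_o=B$. Otherwise, each $j\in S$ contributes $p_j$ and each $j'\in S$ contributes $1-p_j\ge0$.

By~\eqref{eq:simulate}, the optimal subsidized utility is at most the budget-additive optimum. It is also at least that optimum: follow the budget-additive strategy, and if its final set $T$ has $p(T)>B$, open everything. Now apply Lemma~\ref{lem:subsidy}. If the budget-additive optimum is $0$, so is the optimum for the values $\tilde V$. If it is positive, it has a known lower bound of polynomial bit length, and a prize $H$ of polynomial bit length keeps it positive.
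\end{proof}

\section{Conclusion and Future Directions}

Submodularity is the exact condition under which one search order serves every outside option. It yields reservation values and an index theorem for bandits. Among submodular costs, the number of pieces determines the query complexity for every family of pieces, up to a polynomial factor.

Our query bound lets the numerical costs vary while the pieces stay fixed. For a known cost function, with only the distributions as input, we have classified minor-closed classes of matroids but not all submodular costs. Strictly concave functions of $|S|$ are a natural next case. It would also be useful to know how well budget-additive instances can be approximated with additive error, and whether some analogue of pieces governs the selection of several boxes.

\appendix

\section{Missing Proofs from Section~\ref{sec:explicit}}\label{app:explicit}

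\begin{proof}[Proof of Lemma~\ref{lem:scheduling}]
We reduce from Subset Sum, with positive integers $b_1,\dots,b_m$ and a positive integer target $b_0$. As is common in scheduling reductions, each number gets a pair of nearly identical jobs. Put $D_l=2^{-l(l+1)}$ for $0\le l\le m$, and $D_{m+1}=0$. For $1\le l\le m$ we have
\[
D_l=4^{-l}D_{l-1},\qquad D_{l-1}D_{l+1}\le D_l^2/4.
\]
Let $\delta>0$ be small, and put $e_l=b_0b_l+b_l^2/2$. For $1\le l\le m$ and $x\in\{0,1\}$, create a job $(l,x)$ of \emph{type} $l$ with
\[
p_{l,x}=D_{l-1}-D_l+x\delta b_l,\qquad
w_{l,x}=D_l-D_{l+1}+x\big(\delta b_l+\delta^2e_l/D_l\big).
\]
Call an order \emph{canonical} if it starts with $(1,x_1),\dots,(m,x_m)$ for some $x\in\{0,1\}^m$.

\emph{Step 1: for $\delta=0$, every optimal order is canonical.} The ratio of weight to length for type $l$ lies between $\frac34 4^{-l}$ and $\frac43 4^{-l}$, so it strictly decreases with $l$. Call a job \emph{early} if $C_j<1$. The early jobs form a prefix of the order. Swapping adjacent early jobs $j,j'$ keeps both early and changes $F$ by $w_{j'}p_j-w_jp_{j'}$. So in an optimal order, the early jobs have nondecreasing types.

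Suppose that an optimal order starts with types $1,\dots,l-1$, where $1\le l\le m$. The time left before $1$ is $D_{l-1}$. A remaining job of type below $l$ has length at least $3D_{l-1}$, so it cannot be early. If the next job does not have type $l$, then no job of type $l$ is early. The remaining jobs then contribute at most $2D_{l+1}D_{l-1}\le D_l^2/2$, because the types above $l$ have total weight $2D_{l+1}$. Placing a job of type $l$ next would contribute $(D_l-D_{l+1})D_l\ge\frac34D_l^2$. So the next job has type $l$, and Step 1 follows by induction.

For $\delta=0$, all canonical orders have the value $F_0=\sum_l(D_l-D_{l+1})D_l\in(0,1/16]$. Every other order has value at most $F_0-D_m^2$, because all values are multiples of $D_m^2$.

\emph{Step 2: canonical orders for $\delta>0$.} Put $s_l=\sum_{i=1}^lb_ix_i$, and assume $\delta\sum_{l\ge1}b_l<D_m$. Then exactly the first $m$ jobs are early, and
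\[
F=\sum_{l=1}^m\big(D_l-D_{l+1}+x_l\delta b_l+x_l\delta^2e_l/D_l\big)(D_l-\delta s_l).
\]
The coefficient of $\delta$ is $\sum_lx_lb_lD_l-\sum_l(D_l-D_{l+1})s_l=0$. Since $\sum_lx_lb_ls_l=\frac12(s_m^2+\sum_lx_lb_l^2)$, the coefficient of $\delta^2$ is $b_0s_m-s_m^2/2$. Hence
\begin{equation}\label{eq:square}
F=F_0+\frac{\delta^2}2\big(b_0^2-(s_m-b_0)^2\big)-\delta^3\sum_l\frac{x_le_ls_l}{D_l}.
\end{equation}

\emph{Step 3: the parameters.} Put $\tau=F_0+\delta^2(b_0^2-1)/2$ and $\eta=\delta^2/8$. For $\delta=0$ we have $p(J)\ge3/2$, $w(J)=1/2$ and $w_j\le p_j/3$, and lengths and weights are nondecreasing in $\delta$. Choose $\delta$ so small that:
\begin{itemize}
\item the side conditions of the lemma and the assumption of Step 2 hold;
\item every $F(\sigma)$ is within $D_m^2$ of its value for $\delta=0$;
\item the term subtracted at the end of~\eqref{eq:square} is at most $\delta^2/4$.
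\end{itemize}
All coefficients involved have polynomial bit length, so some $\delta$ of polynomial bit length suffices.

Non-canonical orders now have $F\le F_0\le\tau$. If no subset sums to $b_0$, then~\eqref{eq:square} gives $F\le\tau$ for all canonical orders too. If some subset does, its canonical order has $F\ge\tau+\delta^2/4=\tau+2\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minors}]
If members of $\cM$ have arbitrarily large circuits, restriction and contraction give the $k$-circuit for every $k$. So assume that all circuits have at most $s$ elements. Fix $k$, take a connected member of very large rank, and let $X$ be a basis. For $f\notin X$, let $X_f\subseteq X$ be such that $X_f+f$ is the fundamental circuit of $f$. Join two elements of $X$ if they lie in a common set $X_f$.

Any two elements of $X$ lie in a common circuit $Y$, since the matroid is connected. They are then in the same component of the restriction to $X\cup Y$. The components of a matroid are those of its system of fundamental circuits~\cite[Section~4.3]{Oxley}. So the two elements are joined by a path that uses only the sets $X_f$ with $f\in Y\setminus X$, and their distance is at most $s$. If each element of $X$ lies in at most $q$ distinct sets $X_f$, it follows that $|X|\le(1+qs)^s$.

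Since the rank is very large, some $o\in X$ lies in very many distinct sets $X_f$. By the sunflower lemma~\cite{ER}, $k+1$ of them have the same pairwise intersection, which contains $o$. At most one of them equals this intersection. So there are elements $f_1,\dots,f_k\notin X$ and $x_1,\dots,x_k\in X\setminus\{o\}$ with $o\in X_{f_j}$ for all $j$, and with $x_i\in X_{f_j}$ exactly when $i=j$.

Contract $X\setminus\{o,x_1,\dots,x_k\}$, and delete all elements outside $X$ other than the $f_j$. The resulting minor has basis $\{o,x_1,\dots,x_k\}$ and circuits $\{o,x_j,f_j\}$. Take the pairs $\{x_j,f_j\}$ as pages. For any $S$, the rank of $S+o$ is one more than the number of pages that $S$ meets. If $S$ contains $o$ or a whole page, it spans $o$. Otherwise it has one element on each page that it meets, so it is independent. This is the rank function of the $k$-book.
\end{proof}

\end{document}
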